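# Universality of the Stealthy Hyperuniform Ground-State Manifold and the Sharp Cost of Making a Sphere Packing Stealthy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stealthy hyperuniform ground states have a structure factor $S(k)$ that vanishes in a ball of wavevectors. Torquato and Kim found numerically that, as the stealthiness parameter $\chi$ tends to zero, these states include packings statistically close to maximally random jammed (MRJ) packings. We prove that the ground-state manifold approximates every macroscopically homogeneous packing of identical spheres below the maximal density. This holds in every dimension $d$, at positive $\chi$, and in the thermodynamic limit. An exact ground state with the same packing fraction is obtained by relocating a few spheres and leaving all others in place. The least fraction that must be relocated is bounded below by the mean absolute density fluctuation at the constrained wavelength. It is bounded above, up to a constant, by that fluctuation at a comparable wavelength plus $\chi$, and the term $\chi$ is necessary. If $S(k)=O(k^\alpha)$, the fraction is $O(\chi^{\min[1,(d+\alpha)/2d]})$. For three-dimensional MRJ packings with the reported exponent $\alpha=1$, it is $O(\chi^{2/3})$. Contact numbers and pair statistics are inherited with explicit error bounds. Nonhyperuniform packings also arise as limits of ground states when $\chi\to0$.

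## 1 Introduction

Hyperuniform many-particle systems have anomalously small density fluctuations at large length scales, so that $S(\mathbf k)\to0$ as $|\mathbf k|\to0$ [1,2]. They include crystals and, according to simulations, the MRJ packings that serve as model hard-sphere glasses [3,4]. *Stealthy* hyperuniform (SHU) systems obey the stronger condition $S(\mathbf k)=0$ for $0<|\mathbf k|\le K$ [5,6].

Consider $N$ points at number density $\rho$ in a periodic cube of side $L$, with energy

$$
\Phi=\frac{\rho v_0}{2}\sum_{0<|\mathbf k|\le K}S(\mathbf k)+u_0\sum_{i<j}\Big(1-\frac{r_{ij}}{D}\Big)^2\Theta(D-r_{ij}),\qquad v_0,u_0>0. \tag{1}
$$

The zero-energy states are exactly the SHU packings of spheres of diameter $D$. Their packing fraction is $\phi=\rho v_1(D/2)$, where $v_1(r)$ is the volume of a ball of radius $r$. The stealthiness parameter is $\chi=M/[d(N-1)]$, where $2M$ is the number of constrained wavevectors.

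Torquato and Kim [7] minimized (1) numerically in three dimensions. With $M=3$, so that $\chi=1/(N-1)$, they obtained states that match MRJ packings in packing fraction ($0.638$), contact number, gap exponent and pair statistics. At larger $\chi$, the attained packing fractions and contact numbers were lower. Subsequent numerical work has covered other dimensions, polycrystalline states and void statistics [8–10].

The rigorous results known to us do not reach a prescribed dense packing. Björklund [11] constructed stealthy point processes with a continuous spectral component, using specially designed one-dimensional sets on parallel layers. Tiling and transport methods apply to broad classes of inputs, but they rebuild the point pattern and suppress $S$ only to finite order [12–15]. Modifications inside cubes have been used to show that processes with low number variance are dense [16]. Martelli [17] treated nearest stealthy configurations for uniformly random points in a finite planar cell. Finally, a stealthy configuration is an equal-weight quadrature rule, and existence theorems for such rules [18] leave all nodes free to move.

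How much of a *given* packing must be changed to put it exactly in the ground-state manifold? In this article we answer this question up to constants, for all small $\chi$ and uniformly in $N$. If $\varepsilon_X(K)$ is the least fraction of spheres of $X$ that must be relocated, then

$$
c\,\Delta_X(K/2)\ \le\ \varepsilon_X(K)\ \le\ C\,[\Delta_X(bK)+\chi],
$$

where $\Delta_X(K)$ is the mean absolute relative density fluctuation at wavelength of order $1/K$. This strengthens the main finding of Ref. [7] in four ways:

- It is a theorem, and it applies to every packing below the maximal density in every dimension.
- It holds for an extensive number of constraints, with no loss of packing fraction.
- Statistical resemblance is replaced by exact coincidence of most sphere positions.
- The error has a lower bound of the same form.

Section 2 gives the construction and Sec. 3 derives the results. Section 4 discusses their scope. The order in which constants are chosen and the thermodynamic limit are treated in the appendices.

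## 2 Construction Method

The construction first corrects the coarse-grained density by inserting and deleting spheres. It then cancels the remaining error exactly by moving a bounded number of spheres per wavelength-sized box.

The use of oversampling and of rounding along a path comes from sigma–delta quantization [19]. A related rounding of cell masses appears in Ref. [15]. The redistribution rule in Sec. 2.4 is of sandpile type.

### 2.1 Definitions and sampling of the constrained modes

Set $D=1$ and $\mathbb T=\mathbb R^d/L\mathbb Z^d$. A *packing* is a set of centers at mutual Euclidean distances at least $1$. We write $\|\cdot\|$ for the maximum norm. For $k\in(2\pi/L)\mathbb Z^d$, let $S_X(k)=N^{-1}|\sum_{x\in X}e^{-ik\cdot x}|^2$. We call $X$ *$K$-stealthy* if $S_X(k)=0$ for $0<|k|\le K$, and define

$$
\varepsilon_X(K)=\min\big\{|X\setminus Y|/N:\ Y\subset\mathbb T\text{ is a $K$-stealthy packing with }|Y|=N\big\}.
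$$

Let $\nu(R)$ be the largest size of a packing in a closed cube of side $R$. Then $\rho_*=\lim_{R\to\infty}\nu(R)/R^d$ is the maximal packing density, and $\rho_*\le1/v_1(1/2)$.

Fix a real, even Schwartz function $\psi$ whose Fourier transform satisfies $0\le\hat\psi\le1$, equals $1$ for $|k|\le1$, and vanishes for $|k|\ge2$. Put $\psi_K(x)=K^d\psi(Kx)$. The coarse-grained density and its fluctuation are

$$
\rho^X_K(x)=\sum_{y\in X}\psi_K(x-y),\qquad \Delta_X(K)=\frac1N\int_{\mathbb T}|\rho_K^X-\rho|\,dx ,
$$

where the sum includes periodic images. The Cauchy–Schwarz inequality and Parseval's identity give

$$
\Delta_X(K)^2\le\frac1N\sum_{0<|k|\le2K}S_X(k). \tag{2}
$$

Comparing Fourier coefficients gives

$$
\rho^X_K-\rho=\psi_K*(\rho^X_{K'}-\rho)\qquad(K'\ge2K). \tag{3}
$$

Throughout, $\rho$ lies in a compact interval $I\subset(0,\rho_*)$ and $2\pi/L\le K\le K_0$. Counting lattice points shows that $M\asymp(KL)^d$, and hence $\chi\asymp K^d$. All constants depend only on $d$, $I$ and $\psi$.

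For a constant $\delta\le1$ fixed below, put $a=L/\lceil KL/\delta\rceil$, so that $\delta/(2K)\le a\le\delta/K$. The phrase "for large $a$" means that $K_0$ is taken small enough. The grid $G=a\mathbb Z^d/L\mathbb Z^d$ has $J=(L/a)^d$ points. It divides $\mathbb T$ into *boxes* $Q_z=z+[0,a)^d$, $z\in G$.

Let $\mathcal P$ be the space of real trigonometric polynomials with wavevectors $|k|\le K$, constants included. Define the *residual*

$$
\mathcal R_Y(f)=\sum_{y\in Y}f(y)-\rho\int_{\mathbb T}f,\qquad f\in\mathcal P.
$$

It vanishes identically if and only if $Y$ is $K$-stealthy and $|Y|=N$.

Let $s(x)=a^d\sum_{n\in\mathbb Z^d}\psi_K(x+Ln)$. For $f\in\mathcal P$,

$$
f(x)=\sum_{w\in G}f(w)\,s(x-w),\qquad \int_{\mathbb T}f=a^d\sum_{w\in G}f(w). \tag{4}
$$

Indeed, for $f=e^{ik\cdot x}$ the first sum is $\sum_{k'}\hat\psi(k'/K)e^{ik'\cdot x}$ over $k'\in k+(2\pi/a)\mathbb Z^d$. Every $k'\ne k$ has $|k'|\ge(2\pi-1)K>2K$ and contributes nothing. The second identity holds because $2\pi/a>K$. Equation (4) also applies to each component of $\nabla f$, and it gives $\sum_ws(x-w)=1$.

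With $U=[-a,a]^d$, define the even functions

$$
W(w)=\sup_{u\in U}|s(w+u)|,\qquad E(w)=2a\sup_{u\in U}\sum_{i=1}^d|\partial_is(w+u)|.
$$

Since $aK\le\delta\le1$ and $\psi$ decays rapidly, there is $A\ge1$, depending only on $d$ and $\psi$, such that

$$
\sum_{w\in G}W(w)\le A,\qquad \sum_{w\in G}E(w)\le2A\delta. \tag{5}
$$

For $x,y\in z+U$ we have

$$
|s(x-w)|\le W(z-w),\qquad |s(y-w)-s(x-w)|\le\frac{\|y-x\|}{2a}E(z-w). \tag{6}
$$

Now choose $\eta>0$ with $I\subset[4\eta,\rho_*-4\eta]$, and $0<\kappa\le1/4$ with $2\kappa^d\le\eta\,v_1(1/2)$. Set

$$
\theta=\frac{\eta}{8A},\qquad\delta=\frac{\theta}{\rho_*},\qquad\Gamma=60A,\qquad h_j=\frac a{10}\Big(1-\frac1\Gamma\Big)^j\quad(j\ge0).
$$

Then $\sum_wE(w)\le1/4$ and $\sum_{i\ge j}h_i=\Gamma h_j$.

### 2.2 Installation of movable spheres

We need displacements at all of the scales $h_j$, but can afford only a bounded number of changes per box. A large hole lets a sphere move freely. If there is no large hole, a vacancy can be placed almost anywhere. One of these two devices works at all but boundedly many scales.

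**Lemma 1.** *There is a constant $C_1$ such that the following holds for large $a$. By at most $C_1$ deletions and insertions in each box $Q_z$, one can prepare a packing and regions $\Omega_z\subset Q_z$ with three properties.*

1. *$\Omega_z$ consists of a cube of side $\kappa a$ and at most $C_1$ balls of radius $1$.*
2. *For $j=0,1,2,\ldots$ in turn, given any $u\in h_j\{-1,0,1\}^d$, one can move at most one sphere within $\Omega_z$, without creating an overlap, by a vector $v$ with $\|v-u\|\le h_j/4$.*
3. *The resulting configurations converge, and at most $C_1$ centers of $X$ are ever missing from $\Omega_z$.*

*These properties persist if centers outside the regions $\Omega_z$ are deleted, or if nonoverlapping spheres are inserted at distance at least $1$ from these regions.*

*Proof.* Let $c=z+(3a/4)(1,\ldots,1)$ and $\ell=\kappa a/4$. Let $B'$ and $B$ be the closed cubes about $c$ of half-sides $\ell$ and $2\ell$. Delete the centers with $\|x-c\|<2$, and call the remaining packing $X'$. Define

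$$
H=\max_{x\in B'}\min\Big\{\frac\ell2,\ \min_{y\in X'}\|x-y\|\Big\},
$$

and let $p$ be a maximizer. For large $a$ we have $H\ge2$. We divide the indices $j$ into three classes.

*Small scales: $h_j\le H/(2\Gamma)$.* Insert one sphere at $p$, and let it perform all of these moves exactly. Its total displacement is at most $H/2$. It therefore stays in $B$, at distance at least $H/2\ge1$ from $X'$.

*Intermediate scales: $4H\le h_j\le\ell/(2\Gamma)$.* If this class is nonempty, then $H<\ell/2$. Every point of $B'$ is then within maximum-norm distance $H$ of a center of $X'\cap B$. Create a vacancy by deleting such a center near $c$.

When the vacancy is at $x$ and the requested move is $u$, choose $x'\in X'\cap B$ with $\|x'-(x-u)\|\le H$. Move the sphere at $x'$ to $x$, doing nothing if $x'=x$. The displacement differs from $u$ by at most $H\le h_j/4$.

This choice is always possible. If $h$ is the largest scale in the class, every target $x-u$ lies within $h/4+(5/4)\Gamma h\le\ell$ of $c$, and hence in $B'$. At each stage exactly one center of $X'\cap B$ is absent.

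*Remaining scales.* These satisfy $h_j>\ell/(2\Gamma)$ or $H/(2\Gamma)<h_j<4H$. Their number is at most $n_0=2+\Gamma\ln(8\Gamma^2/\kappa)$.

For each of them choose $p_j\in z+[a/5,2a/5]^d$, and call the points of $p_j+h_j\{-1,0,1\}^d$ its *sites*. We can choose the $p_j$ successively so that sites with different $j$ are at distance at least $1$. Each choice has to avoid at most $9^dn_0$ unit balls, which is possible for large $a$.

All sites lie in $z+[a/10,a/2]^d$, while $B\subset z+[5a/8,7a/8]^d$. The open unit balls about the sites thus lie in $Q_z$ and miss $B$. Empty these balls and insert a sphere at each $p_j$. At step $j$, that sphere moves to $p_j+u$.

Let $\Omega_z$ be the union of $B$ and these balls. The number of changes is bounded in terms of $d$ and $n_0$. All moves stay in $\Omega_z$, so the stated outside changes do not obstruct them. After finitely many steps only the first sphere moves, and its displacements are summable. ∎

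### 2.3 Insertions and deletions

Choose an integer $R\ge3$ such that $n_*=\nu(R-2)\ge(\rho_*-\eta)R^d$. Place $\lfloor a/R\rfloor^d$ disjoint half-open cubes of side $R$ in each box, in a regular array. Those that miss $\Omega_z$ are called *free blocks*. We use two operations.

- A *deletion* removes one center from a free block.
- An *insertion* takes a free block holding $n<n_*$ centers. It replaces them by a packing of $n+1$ centers in the concentric closed cube of side $R-2$.

Both operations preserve the packing condition and are allowed by Lemma 1. Each removes at most $n_*$ centers and adds at most $n_*$. Let $N_z$ denote the current number of centers in $Q_z$.

**Lemma 2.** *For large $a$, a deletion is possible in $Q_z$ if $N_z>\eta a^d$, and an insertion is possible if $N_z<(\rho_*-2\eta)a^d$. An insertion ($+$) or deletion ($-$) changes $\mathcal R_Y(f)$ by*

$$
\pm f(z)+\sum_i\,[f(y_i)-f(x_i)],\qquad x_i,y_i\in z+U,\qquad\sum_i\|y_i-x_i\|\le2a. \tag{7}
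$$

*Proof.* Consider the part of $Q_z$ outside the free blocks. Its $1/2$-neighborhood has volume at most $\kappa^da^d+O(a^{d-1})\le2\kappa^da^d$. It therefore holds at most $\eta a^d$ centers, which proves the first claim.

The number of free blocks times $n_*$ is at least $(\rho_*-\eta)(1-2\kappa^d)a^d\ge(\rho_*-2\eta)a^d$. This proves the second claim.

To obtain (7), pair the extra or deleted center with $z$. For an insertion, also pair the other old and new centers within the block. The total length is at most $a+n_*R\le2a$. ∎

In particular, both operations are available whenever $|N_z-\rho a^d|\le\eta a^d$.

### 2.4 Removal of density fluctuations

We start from the packing prepared in Lemma 1 and proceed in three steps. Write $\Delta=\Delta_X(bK)$, where the constant $b\ge2/\delta$ is fixed in Step 1.

**Step 1: equalizing the boxes.** In each box, delete while $N_z>(\rho+\theta)a^d$ and insert while $N_z<(\rho-\theta)a^d$. Lemma 2 permits this. Since $\theta a^d\ge1$, the process ends with

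$$
|N_z-\rho a^d|\le\theta a^d\qquad\text{for all }z. \tag{8}
$$

To count the operations, let $N_z^X=|X\cap Q_z|$. We have

$$
\int_{Q_z}\rho^X_{bK}=\int_{\mathbb R^d}\psi_{bK}(u)\,|X\cap(Q_z-u)|\,du .
$$

At most $C(t+1)(a+t+1)^{d-1}$ centers lie within distance $t$ of $\partial Q_z$. Using $\int\psi=1$ and $1/(bK)\le2a/(b\delta)\le a$, we get

$$
\Big|N_z^X-\int_{Q_z}\rho^X_{bK}\Big|\le C\Big(\frac1{b\delta}+\frac1a\Big)a^d\le\frac{\theta a^d}4, \tag{9}
$$

once $b$ and then $a$ are large enough.

For large $a$ we also have $C_1\le\theta a^d/2$. Operations therefore occur only in boxes with $|N_z^X-\rho a^d|>\theta a^d/2$. By (9), their number in such a box is at most

$$
2|N_z^X-\rho a^d|\le4\int_{Q_z}|\rho^X_{bK}-\rho|.
$$

Step 1 thus uses at most $4N\Delta$ operations.

Call the resulting packing $Y_1$. By (4), its residual is

$$
\mathcal R_{Y_1}(f)=\sum_wm^0_wf(w),\qquad m_w^0=\sum_{y\in Y_1}s(y-w)-\rho a^d .
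$$

We need two bounds on these coefficients. First, since $\sum_zs(z-w)=1$,

$$
m^0_w=\sum_z(N_z-\rho a^d)\,s(z-w)+\sum_z\sum_{y\in Y_1\cap Q_z}[s(y-w)-s(z-w)].
$$

Equations (5), (6) and (8) give

$$
\max_w|m_w^0|\le A\theta a^d+A\delta\rho_*a^d=\eta a^d/4. \tag{10}
$$

Second, the coefficients defined in the same way for $X$ are $a^d[\rho_K^X(w)-\rho]$. By (3) and (5), their absolute values sum to at most $AN\Delta$. Each added or removed center changes that sum by at most $A$. Hence

$$
\sum_w|m_w^0|\le AN\Delta+A(C_1J+8n_*N\Delta)\le C(N\Delta+J). \tag{11}
$$

**Step 2: reducing all coefficients below one.** We maintain a representation $\mathcal R_Y(f)=\sum_wm_wf(w)$, starting from $m^0$. While some $|m_z|\ge1$, perform a deletion in $Q_z$ if $m_z>0$ and an insertion if $m_z<0$.

We record the term $\pm f(z)$ of (7) by adding $\pm1$ to $m_z$. This lowers $|m_z|$ by exactly one. We expand the other terms of (7) using (4). By (6), they change each $m_w$ by at most $E(z-w)$.

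Let $t_z$ count the operations performed so far in $Q_z$ during this step. Induction gives

$$
|m_w|+t_w\le|m_w^0|+\sum_zt_zE(z-w).
$$

Since $\sum E\le1/4$, at every stage

$$
\max_wt_w\le2\max_w|m_w^0|\le\eta a^d/2,\qquad\sum_wt_w\le2\sum_w|m_w^0|. \tag{12}
$$

The first bound and (8) keep $|N_z-\rho a^d|\le\eta a^d$, so the next operation is always available. The second bound forces the process to stop. At that point $|m_w|<1$ for all $w$.

**Step 3: rounding along a path.** List the grid points as $z_1,\ldots,z_J$, with consecutive points nearest neighbors. Put $\sigma_0=0$ and $\sigma_j=\sum_{i\le j}m_{z_i}$. The total $\sigma_J=\mathcal R_Y(1)=|Y|-N$ is an integer.

Let $q_j=\lfloor\sigma_j\rfloor-\lfloor\sigma_{j-1}\rfloor\in\{-1,0,1\}$. Perform a deletion in $Q_{z_j}$ if $q_j=1$ and an insertion if $q_j=-1$. With braces denoting fractional parts, summation by parts gives

$$
\sum_{j=1}^J(m_{z_j}-q_j)f(z_j)=\sum_{j=1}^{J-1}\{\sigma_j\}\,[f(z_j)-f(z_{j+1})].
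$$

Together with (7), this writes the new residual as a sum of differences $f(y)-f(x)$ with weights in $[0,1]$. Each difference is assigned to a point $z$ with $x,y\in z+U$. The total length assigned to any $z$ is at most $3a$.

Applying (4) to $\nabla f$ gives

$$
f(y)-f(x)=\sum_w(y-x)\cdot\nabla f(w)\int_0^1s\big(x+t(y-x)-w\big)\,dt. \tag{13}
$$

By (5) and (6), the residual therefore has the form

$$
\mathcal R_Y(f)=\sum_wV_w\cdot\nabla f(w),\qquad\max_w\|V_w\|\le3Aa. \tag{14}
$$

### 2.5 Exact cancellation of the residual

Put $r_j=\Gamma h_j/2$. Then $r_0=3Aa$, $r_j\ge2h_j$ and $r_{j+1}=r_j-h_j/2$. Suppose the residual has the form (14) with $\max_w\|V_w\|\le r_j$. We show that one round of moves lowers this bound to $r_{j+1}$.

For each $z$, define $u_z\in h_j\{-1,0,1\}^d$ by

$$
u_{z,i}=\begin{cases}-h_j\,\mathrm{sgn}\,V_{z,i},&|V_{z,i}|\ge h_j,\\0,&\text{otherwise.}\end{cases}
$$

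Then $\|V_z+u_z\|\le r_j-h_j$. By Lemma 1, we can move a sphere in $Q_z$ from some point $x$ to $x+v_z$, where $\|v_z-u_z\|\le h_j/4$. In particular $\|v_z\|\le2h_j$. Using (13) and (4), this changes the residual by

$$
v_z\cdot\nabla f(z)+\sum_wv_z\cdot\nabla f(w)\int_0^1\big[s(x+tv_z-w)-s(z-w)\big]\,dt.
$$

By (6), the second term changes $V_w$ by at most $h_jE(z-w)$ in norm. Summing over $z$, the new coefficients satisfy

$$
\|V'_w\|\le(r_j-h_j)+\frac{h_j}4+\frac{h_j}4=r_{j+1}.
$$

Now let $j\to\infty$. By Lemma 1, the configurations converge to a packing $Y$. Since $r_j\to0$, its residual vanishes on $\mathcal P$. Thus $Y$ has $N$ spheres and is exactly $K$-stealthy.

The regions $\Omega_z$ lack at most $C_1J$ centers of $X$. Steps 1–3 use at most $4N\Delta+2\sum_w|m_w^0|+J$ operations, each removing at most $n_*$ centers. By (11),

$$
|X\setminus Y|\le C\,[N\Delta_X(bK)+J]. \tag{15}
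$$

## 3 Results

### 3.1 Distance to the ground-state manifold

**Theorem 1.** *Fix $d\ge1$ and a compact interval $I\subset(0,\rho_*)$. There are positive constants $C$, $b$ and $K_0$, depending only on $d$, $I$ and $\psi$, with the following property. For every packing $X$ in a periodic cube with density in $I$, and every $K$ with $2\pi/L\le K\le K_0$,*

$$
\frac{\Delta_X(K/2)}{2\|\psi\|_{L^1}}\ \le\ \varepsilon_X(K)\ \le\ C\,[\Delta_X(bK)+\chi]. \tag{16}
$$

*Moreover, $\varepsilon_X(K)\ge2\chi(1-1/N)$ for Lebesgue-almost every such $X$.*

*Proof.* The upper bound follows from (15), because $J\le(2KL/\delta)^d\le C\chi N$.

If $Y$ is $K$-stealthy with $N$ points, then $\rho^Y_{K/2}\equiv\rho$. Therefore

$$
N\Delta_X(K/2)=\int_{\mathbb T}|\rho^X_{K/2}-\rho^Y_{K/2}|\le2\|\psi\|_{L^1}\,|X\setminus Y|,
$$

which is the lower bound.

The last statement is a rigorous form of the degree-of-freedom count of Ref. [6]. Reduce $K_0$ so that $N\ge4M$. Let $F(x)\in\mathbb R^{2M}$ list $\cos k\cdot x$ and $\sin k\cdot x$ for the $M$ independent constrained wavevectors. Put $F_n(x_1,\ldots,x_n)=\sum_iF(x_i)$.

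The vectors $\partial_iF(x)$, over all $x$ and $i$, span $\mathbb R^{2M}$. Otherwise a nonzero trigonometric polynomial with zero mean would be constant. For $n\ge2M$, the analytic map $F_n$ thus has rank $2M$ at some point, and hence almost everywhere. Preimages of null sets under $F_n$ are then null.

Suppose that relocating $n<2M/d$ spheres makes $X$ stealthy. The other $N-n\ge2M$ spheres are mapped by $F_{N-n}$ into $-F_n(\mathbb T^n)$. This set is null because $dn<2M$. There are finitely many choices of the relocated spheres, so such $X$ form a null set. Almost every $X$ therefore requires $n\ge2M/d=2\chi(N-1)$. ∎

The term $\chi$ in (16) cannot be dropped. A generic, arbitrarily small perturbation of a stealthy packing without contacts has arbitrarily small $\Delta_X(bK)$ when $bK$ is below its exclusion radius. It still requires $2\chi(N-1)$ relocations.

We next consider infinite systems. A *stationary packing* is a random packing of $\mathbb R^d$ with a translation-invariant law. Its structure factor is the measure $S_X(dk)$ defined by [20]

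$$
\mathrm{Var}\sum_{x\in X}f(x)=\frac{\rho}{(2\pi)^d}\int|\hat f|^2\,S_X(dk).
$$

We set $\Delta_X(K)=\langle|\rho_K^X(0)-\rho|\rangle/\rho$, where brackets denote expectation, and $\chi=v_1(K)/[2d\rho(2\pi)^d]$. The analog of (2) is

$$
\Delta_X(K)^2\le\frac{S_X(\{|k|\le2K\})}{\rho(2\pi)^d}. \tag{17}
$$

An ergodic packing has $S_X(\{0\})=0$, so $\Delta_X(K)\to0$ as $K\to0$.

We call a stationary packing $Y$ of density $\rho$ *$K$-stealthy* if, almost surely, $\sum_{y\in Y}f(y)=\rho\int f$ for all Schwartz functions $f$ with $\hat f$ supported in $|k|\le K$. Then $S_Y$ vanishes on $|k|<K$. We define $\varepsilon_X(K)$ as the infimum of the density of $X\setminus Y$, divided by $\rho$, over jointly stationary pairs $(X,Y)$ with such a $Y$.

**Theorem 2.** *Let $X$ be an ergodic stationary packing with $0<\rho<\rho_*$. Then (16) holds for all $0<K\le K_0$, with constants depending only on $d$, $\rho$ and $\psi$. The upper bound is achieved by an ergodic pair $(X,Y)$. In particular, $\varepsilon_X(K)\to0$ as $\chi\to0$.*

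The proof is in Appendix B.

### 3.2 Scaling with the stealthiness parameter

**Corollary 1.** *Let $\alpha\ge0$ and $\beta=\min\{1,(d+\alpha)/(2d)\}$.*

*(a) In Theorem 1, suppose that $N^{-1}\sum_{0<|k|\le q}S_X(k)\le B_0\,q^{d+\alpha}$ at $q=2bK$. Then $\varepsilon_X(K)\le C(1+\sqrt{B_0})\,\chi^\beta$. The same holds in Theorem 2 if $S_X(\{|k|\le q\})\le B_0\,q^{d+\alpha}$.*

*(b) In Theorem 2, suppose that $S_X$ has a density comparable to $|k|^\alpha$ near the origin, with $\alpha\le d$. Suppose also that the kurtosis of $\rho_K^X(0)$ stays bounded as $K\to0$. Then $\varepsilon_X(K)\asymp\chi^\beta$.*

*(c) In Theorem 2, suppose that $X$ has a finite range of dependence and $S_X(0)>0$. Then $\varepsilon_X(K)\asymp\chi^{1/2}$.*

*Proof.* Part (a) follows from (2), (16), (17) and $\chi\asymp K^d$.

For (b), put $\xi=\rho^X_K(0)-\rho$, so that $\langle\xi^2\rangle\asymp K^{d+\alpha}$. Hölder's inequality gives

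$$
\langle|\xi|\rangle\ge\langle\xi^2\rangle^{3/2}\langle\xi^4\rangle^{-1/2}\ge c\,K^{(d+\alpha)/2}.
$$

The lower bound in (16) now matches (a).

For (c), the structure factor has a continuous density. Split $\xi$ into centered contributions $\xi_n$ from the unit cubes $n+[0,1)^d$. They obey $|\xi_n|\le CK^d(1+K|n|)^{-d-1}$, and they can be divided into boundedly many families, each consisting of independent variables. Hence $\langle\xi^4\rangle\le C(\sum_n\sup|\xi_n|^2)^2\le CK^{2d}$, and (b) applies with $\alpha=0$. ∎

For an example of (c), start from a Poisson process and delete every point that has a neighbor closer than $1$. Then keep each remaining point independently with probability $1/2$. The last step ensures $S\ge1/2$.

Three-dimensional MRJ packings have $\phi\approx0.638$, below the face-centered cubic value $\pi/\sqrt{18}$, so the theorems apply to them. Simulations give $S(k)\sim k$ [3,4]. With that input, part (a) yields

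$$
\varepsilon_{\rm MRJ}=O(\chi^{2/3}). \tag{18}
$$

By (b), this exponent is exact if the long-wavelength fluctuations have bounded kurtosis. In the setting of Ref. [7], where $\chi=1/(N-1)$, only $O(N^{1/3})$ of the $N$ spheres need to be relocated.

### 3.3 Pair correlation functions and contact numbers

Let $Z_X(r)$ be the mean number of other centers within distance $r$ of a center. Let $\tau(r)\le(2r+1)^d$ be the largest possible number of such centers.

**Proposition 1.** *Let $X$ and $Y$ be packings of $N$ spheres in $\mathbb T$ with $|X\setminus Y|=\varepsilon N$, and let $1\le r<L/2$. The $r$-neighborhoods of all but a fraction $2\varepsilon(2r+1)^d$ of the centers of $X$ are identical in $X$ and $Y$. Moreover,*

$$
|Z_X(r)-Z_Y(r)|\le2\tau(r)\,\varepsilon. \tag{19}
$$

*The same bound holds for the mean number of neighbors at distances in any Borel subset of $[1,r]$.*

*Proof.* There are $2\varepsilon N$ unshared centers, and each lies within distance $r$ of at most $(2r+1)^d$ centers of $X$. In either packing, the number of ordered pairs within distance $r$ that involve an unshared center lies between $0$ and $2\tau(r)\varepsilon N$. All other pairs are common to $X$ and $Y$. ∎

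The same counts hold per unit volume for jointly stationary pairs of equal density. Thus the pair correlation function $g_2$ converges in total variation on bounded ranges of distance, including its delta function at contact.

In three dimensions $\tau(1)=12$, so the mean contact number changes by at most $24\varepsilon$. For MRJ packings obeying (18), it changes by $O(\chi^{2/3})$. A near-contact law $Z(1+x)-Z(1)\sim x^{1-\gamma}$ is retained, with the same gap exponent $\gamma$, for $x\gg\varepsilon^{1/(1-\gamma)}$.

### 3.4 Structure factors

**Proposition 2.** *For $X$ and $Y$ as in Proposition 1, with density in $I$, and for every $q>0$,*

$$
\frac1N\sum_{0<|k|\le q}\Big(\sqrt{S_X(k)}-\sqrt{S_Y(k)}\Big)^2\le C(1+q)^d\varepsilon. \tag{20}
$$

*Now let $(X,Y)$ be a jointly stationary pair of density $\rho$, with $X\setminus Y$ of density $\varepsilon\rho$. For every Borel set $\mathcal B\subset\{|k|\le q\}$,*

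$$
\big(S_X(\mathcal B)^{1/2}-S_Y(\mathcal B)^{1/2}\big)^2\le C(1+q)^d\varepsilon. \tag{21}
$$

*Proof.* Let $\mu$ be the difference of the two counting measures, and put $g=\psi_q*\mu$. The packing condition gives $\sup|g|\le C(1+q)^d$. The mean of $|g|$ is at most $2\|\psi\|_{L^1}\rho\varepsilon$. Hence the mean of $g^2$ is at most $C(1+q)^d\varepsilon$.

In the finite case, $|\sqrt{S_X}-\sqrt{S_Y}|\le|\hat\mu|/\sqrt N$, and Parseval's identity gives (20). In the stationary case, the bound on $\langle g(0)^2\rangle$ controls the spectral measure of $\mu$ on $|k|\le q$. Minkowski's inequality for spectral measures then gives (21). ∎

Suppose $X$ has a purely absolutely continuous structure factor. Take $\mathcal B$ to be a null set carrying the singular part of $S_Y$. Then the total weight of Bragg peaks and other singular scattering of $Y$ in $|k|\le q$ is at most $C(1+q)^d\varepsilon$. The stealthy packings of Theorem 2 therefore inherit the diffuse scattering of $X$, up to an error that vanishes with $\chi$.

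### 3.5 The zero-stealthiness limit

**Corollary 2.** *Every ergodic stationary packing $X$ with $0<\rho<\rho_*$ is a limit in law, as $L\to\infty$, of uniformly translated zero-energy states of (1) with $K=2\pi/L$, that is, with $\chi=1/(N-1)$.*

*Proof.* Let $X_L$ be the periodic approximants of Appendix B. For fixed $K'>0$, Eq. (3) gives

$$
\limsup_{L\to\infty}\Delta_{X_L}(2\pi b/L)\le\|\psi\|_{L^1}\Delta_X(K').
$$

The right side tends to zero with $K'$. Theorem 1 therefore gives ground states that differ from $X_L$ in a vanishing fraction of spheres. After a common uniform translation, the two agree in any fixed ball with probability tending to one. ∎

The nonhyperuniform example of Sec. 3.2 is one such limit. The ground-state condition at $\chi=1/(N-1)$ thus does not by itself force a hyperuniform thermodynamic limit. The scaling $S(k)\sim k$ observed in Ref. [7] must come from the particular states that the optimization selects.

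## 4 Conclusions and Discussion

We have shown that the SHU ground-state manifold comes close to every macroscopically homogeneous packing below the maximal density. Closeness is measured by the fraction of spheres that differ. That fraction is governed by the density fluctuation at the constrained wavelength and by the number of constraints. The presence of MRJ-like states as $\chi\to0$ is one instance of this universality.

The MRJ-like states persist at small positive $\chi$ at the full MRJ packing fraction. The fitted curve $\phi_{\max}(\chi)$ of Ref. [7], which falls below $0.638$ for $\chi>0$, is therefore not a limit on existence even among such states. This agrees with the reading of $\phi_{\max}$ in Ref. [10] as a property of the numerical protocol.

The results have three limitations.

- We have not evaluated the constants, and the proof requires small $\chi$. It says nothing about the range $0.1\le\chi\le0.45$ that was also simulated in Ref. [7].
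- The constructed states contain sparse cavities and repacked blocks. We do not claim that they are jammed, mixing, or entirely free of Bragg peaks.
- The exponent $2/3$ uses the numerically observed MRJ structure factor as an input. Theorems 1 and 2 need no such assumption.

It remains open whether a ground state near a given jammed packing can itself be chosen strictly jammed.

## Appendix A Construction Parameters

The constants are chosen in the following order. Each depends only on $d$, $I$, $\psi$ and earlier rows.

| Constants | Role | Defined in |
|---|---|---|
| $A,\ \Gamma$ | Kernel bounds, valid for every $\delta\le1$, and ratio of scales | Sec. 2.1 |
| $\eta,\ \kappa$ | Density margin and size of the reserved cube | Sec. 2.1 |
| $\theta,\ \delta$ | Tolerance on box counts and oversampling | Sec. 2.1 |
| $n_0,\ C_1$ | Cost of the movable spheres | Lemma 1 |
| $R,\ n_*$ | Block size and capacity | Sec. 2.3 |
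| $b$ | Resolution of box counts | Eq. (9) |
| $K_0$ | Makes $a\ge\delta/(2K_0)$ large and $N\ge4M$ | Secs. 2 and 3.1 |

## Appendix B Ground States in the Thermodynamic Limit

Here we prove Theorem 2. The lower bound follows as in Theorem 1. We have $\rho^Y_{K/2}(0)=\rho$ almost surely, and $X\setminus Y$ and $Y\setminus X$ have equal densities.

For the upper bound, give the space of packings of $\mathbb R^d$ the topology of vague convergence of counting measures. This space is compact and metrizable. For Schwartz $f$, the map $X\mapsto\sum_{x\in X}f(x)$ is bounded and continuous, because the packing condition controls the tails uniformly.

By the ergodic theorem [20], there is a realization $\omega$ of $X$ whose translates $\omega-t$, with $t$ uniform in $[0,L)^d$, converge in law to $X$. Let $X_L$ be the periodic repetition of $\omega\cap[0,L-1]^d$ with period $L$. It is a packing. In any fixed ball, $X_L-t$ agrees with $\omega-t$ with probability tending to one. So $X_L-t$ also converges in law to $X$. Consequently its density $\rho_L$ tends to $\rho$, and $\Delta_{X_L}(K')\to\Delta_X(K')$ for every fixed $K'>0$.

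Apply Theorem 1, with $I$ a compact neighborhood of $\rho$, to obtain $K$-stealthy packings $Y_L$. Put $T_L=X_L\cap Y_L$. Translate the triple $(X_L,Y_L,T_L)$ by one uniform vector $t$. By compactness, a subsequence converges in law to a stationary triple $(X,Y,T)$.

Inclusion is a closed relation, so $T\subset X\cap Y$ almost surely. Densities converge, so the density of $X\setminus Y$ is at most $C\rho[\Delta_X(bK)+\chi]$.

If $\hat f$ is supported in $|k|\le K$, Poisson summation gives

$$
\sum_{y\in Y_L}f(y-t)=\rho_L\int f\qquad\text{for every }t.
$$

This identity passes to the limit for each $f$. By separability of the Schwartz space, it holds almost surely for all such $f$ at once. Thus $Y$ is $K$-stealthy with density $\rho$.

Finally, decompose the law of $(X,Y)$ into ergodic components. Since $X$ is ergodic, almost every component has the law of $X$ as its first marginal. In almost every component, $Y$ is $K$-stealthy with density $\rho$. On a set of components of positive measure, the density of $X\setminus Y$ is no larger than its average. Choosing one of them proves the upper bound with an ergodic pair. Equation (17) then gives $\varepsilon_X(K)\to0$. ∎
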